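\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}

\title{The last mutually unbiased basis, by Pythagoras' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weiner proved that any $d$ mutually unbiased bases of $\C^d$ extend to a
complete set of $d+1$. We give a short proof in elementary linear algebra.
A double count shows that the matrices with zero diagonal in all the given
bases commute with one another. Their common eigenbasis is the missing basis.
\end{abstract}

\section{The theorem and its known proofs}

Two orthonormal bases $E,F$ of $\C^d$ are \emph{unbiased} if $|e^*f|^2=1/d$
for all $e\in E$ and $f\in F$. Pairwise unbiased bases are called
\emph{mutually unbiased}, and $N(d)$ denotes the largest possible number of
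them. Throughout, $d\ge2$ (for $d=1$ completion is trivial).

\begin{theorem}[Weiner \cite{W}]\label{main}
For any $d$ mutually unbiased bases $E_1,\dots,E_d$ of $\C^d$ there is an
orthonormal basis unbiased to all of them. Consequently, either $N(d)=d+1$ or
$N(d)\le d-1$.
\end{theorem}

See \cite[Section 6.3]{MW} for context. The theorem has recently been used to
pass from the non-existence of seven mutually unbiased bases in $\C^6$ to the
bound $N(6)\le5$ \cite{OAI,Y}. I know of two earlier proofs.

\emph{Weiner's proof} \cite{W} considers the only subspace of $M_d(\C)$ that
could be the diagonal algebra of the missing basis. It has three stages.
A Kraus representation shows that the orthogonal projection onto this subspace
is completely positive. Choi's Schwarz inequality and multiplicative domain
theorem \cite{Choi} then show that the subspace is an algebra. Finally, a
commutant argument and the structure theory of matrix $*$-algebras show that
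this algebra is maximal abelian.

\emph{Cariello's proof} \cite{C} encodes the bases as positive semidefinite
matrices in $M_d(\C)\otimes M_d(\C)$ that are invariant under realignment. It
applies his theorem that the positive maps associated with such matrices are
completely reducible, which rests on Perron--Frobenius theory for positive maps.

\paragraph{What is new.}
The contribution of this note is the proof. It starts from the traceless part
of Weiner's subspace, and replaces all three of his stages by a double count
that gives commutativity directly. Positive maps, tensor products and the
theory of $*$-algebras do not appear. Besides Pythagoras' theorem, the proof
uses two textbook facts: the trace of a linear map does not depend on the
basis, and commuting normal matrices have a common orthonormal eigenbasis.
The same count gives a real analogue of the theorem (Section~\ref{real}).

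\section{The proof}

Give $M=M_d(\C)$ the inner product $\langle A,B\rangle=\Tr(A^*B)$ and the
associated norm, and write $[X,A]=XA-AX$. For an orthonormal basis $E$, let
$D_E$ be the space of traceless matrices that are diagonal in $E$. It has
dimension $d-1$ and is spanned by the matrices $ee^*-I/d$ with $e\in E$. For
unit vectors $e,f$ we have
$\langle ee^*-I/d,\,ff^*-I/d\rangle=|e^*f|^2-1/d$, so
\begin{equation}\label{orth}
E\text{ and }F\text{ are unbiased}\quad\Longleftrightarrow\quad D_E\perp D_F .
\end{equation}
In particular $N(d)\le(d^2-1)/(d-1)=d+1$, so the second assertion of
Theorem~\ref{main} follows from the first, which we now prove.

\paragraph{Step 1: the leftover space.}
Let
\[
W=\{X\in M:\ e^*Xe=0\ \text{ for all } e\in E_1\cup\dots\cup E_d\}.
\]
Since $e^*Xe=\langle ee^*,X\rangle$, this is the orthogonal complement of the
span of the matrices $ee^*$. By \eqref{orth} we therefore have an orthogonal
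decomposition
\begin{equation}\label{dec}
M=\C I\oplus D_{E_1}\oplus\dots\oplus D_{E_d}\oplus W ,
\end{equation}
and $\dim W=d^2-1-d(d-1)=d-1$.

\paragraph{Step 2: the matrices in $W$ commute.}
Fix $X\in W$. For a subspace $S\subseteq M$ with orthonormal basis $(A_i)$, put
\[
q(S)=\sum_i\|[X,A_i]\|^2 .
\]
This does not depend on the basis, because it is the trace of $T^*T$, where
$T\colon S\to M$ is the map $A\mapsto[X,A]$. Hence $q$ is additive over
orthogonal sums. Clearly $q(\C I)=0$.

Let $e,f\in E_k$. The columns of $Xef^*$ are multiples of $Xe$, the columns of
$ef^*X$ are multiples of $e$, and $Xe\perp e$ by the definition of $W$. So by
Pythagoras' theorem
\begin{equation}\label{pyth}
\|[X,ef^*]\|^2=\|Xe\|^2+\|f^*X\|^2 .
\end{equation}
The $d^2$ matrices $ef^*$ form an orthonormal basis of $M$, and the $d$
matrices $ee^*$ form an orthonormal basis of $\C I\oplus D_{E_k}$. Also
$\sum_{e\in E_k}\|Xe\|^2=\sum_{f\in E_k}\|f^*X\|^2=\|X\|^2$. Summing
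\eqref{pyth} first over all pairs $(e,f)$, and then over the pairs with $e=f$,
gives
\[
q(M)=2d\,\|X\|^2,\qquad q(D_{E_k})=2\,\|X\|^2\quad(k=1,\dots,d).
\]
By \eqref{dec},
\[
q(W)=2d\,\|X\|^2-d\cdot2\,\|X\|^2=0 .
\]
Thus $X$ commutes with every member of an orthonormal basis of $W$, and so with
all of $W$.

\paragraph{Step 3: the missing basis.}
By its definition $W$ is closed under adjoints. Its elements are therefore
commuting normal matrices, and they are all diagonal in some orthonormal basis
$F$. They are traceless by \eqref{dec}, so $W\subseteq D_F$. Both spaces have
dimension $d-1$, so $D_F=W$, which is orthogonal to every $D_{E_k}$. By
\eqref{orth}, $F$ is unbiased to $E_1,\dots,E_d$. \qed

\paragraph{Sources of the ingredients.}
The criterion \eqref{orth} goes back to Ivanovi\'c \cite{I} and to Wootters and
Fields \cite{WF}. Step~1 is Weiner's starting point \cite{W}. Obtaining
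unbiased bases by diagonalizing orthogonal commuting families, as in Step~3, is
standard \cite{BBRV}. In Step~2, the value $q(M)=2d\|X\|^2$ is a form of the
classical formula for the Killing form of $\mathfrak{sl}_d$, whose connection
with unbiased bases is developed in \cite{BSTW}. Deducing commutation from a
vanishing sum of squared commutators is a familiar device, for instance in the
study of fixed points of quantum channels. The observation that I believe to be
new is that each given basis accounts for exactly one $d$-th of $q(M)$, so that
$d$ bases leave nothing for $W$.

\section{A by-product: the real case}\label{real}

The real symmetric $d\times d$ matrices form a space $\Sigma$ of dimension
$d(d+1)/2$. For an orthonormal basis $E$ of $\R^d$, let $D_E\subseteq\Sigma$
now denote the real traceless matrices diagonal in $E$. Then \eqref{orth} still
holds, and gives the well-known bound of $d/2+1$ on the number of mutually
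unbiased bases of $\R^d$. I have not seen the following statement in the
literature.

\begin{theorem}
Let $d$ be even. For any $d/2$ mutually unbiased bases $E_1,\dots,E_{d/2}$ of
$\R^d$ there is an orthonormal basis of $\R^d$ unbiased to all of them.
\end{theorem}

\begin{proof}
As in Step~1, there is an orthogonal decomposition
\[
\Sigma=\R I\oplus D_{E_1}\oplus\dots\oplus D_{E_{d/2}}\oplus W,
\qquad \dim W=\tfrac{d(d+1)}2-1-\tfrac d2(d-1)=d-1 .
\]
Fix $X\in W$, and define $q$ on subspaces of $M_d(\R)$ as in Step~2. Summing
\eqref{pyth} over $e=f$ again gives $q(D_{E_k})=2\|X\|^2$.

Let $u_1,\dots,u_d$ be a real orthonormal eigenbasis of $X$, with eigenvalues
$\lambda_1,\dots,\lambda_d$. The matrices $u_iu_i^T$ and
$(u_iu_j^T+u_ju_i^T)/\sqrt2$, $i<j$, form an orthonormal basis of $\Sigma$. The
map $A\mapsto[X,A]$ sends them to $0$ and to
$(\lambda_i-\lambda_j)(u_iu_j^T-u_ju_i^T)/\sqrt2$, respectively. Since
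$\Tr X=0$,
\[
q(\Sigma)=\sum_{i<j}(\lambda_i-\lambda_j)^2
=d\sum_i\lambda_i^2-\Bigl(\sum_i\lambda_i\Bigr)^2=d\,\|X\|^2 .
\]
Hence $q(W)=d\|X\|^2-\frac d2\cdot2\|X\|^2=0$. So $W$ consists of commuting
real symmetric matrices, which have a common real orthonormal eigenbasis $F$.
As in Step~3, $D_F=W$, and $F$ is unbiased to every $E_k$.
\end{proof}

\end{document}
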